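# Exchange Fields in the Exact Ground State of Diluted Magnetic Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution of exchange fields at Mn sites in III$_{1-x}$Mn$_x$V semiconductors, treating the Coulomb interactions among holes, acceptors and antisites exactly and in the thermodynamic limit. At low density we prove that the distribution becomes two-valued, and that the field on an ionized acceptor is exponentially small in its distance from the nearest neutral one. At high density we prove that it concentrates at the hole-fluid value. We also show that both pictures miss the weakest fields. At every density, the fraction of moments with fields below $k_BT$ is at least $\exp[-(A+o(1))\ln^{3/2}(1/k_BT)]$ as $T\to0$, with $A$ explicit. Independently placed magnetic polarons would give the exponent 3 instead of 3/2.

*Introduction.*– Ferromagnetism in (III,Mn)V semiconductors is mediated by holes and survives on both sides of a metal-insulator transition [1]. Metallic samples are usually described by a uniform hole fluid [2]. Insulating samples are described by holes bound to acceptors, which polarize nearby moments and form magnetic polarons [3–5]. Yang and MacDonald [6] tested both pictures in a single Hamiltonian. They computed $f(T)$, the fraction of Mn sites whose ground-state exchange field exceeds $k_BT$, in the Hartree-Fock approximation for cells 8 nm across, and found qualitative support for each picture in its own regime.

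Related studies of the local fields use a screened one-particle potential [7] or postulate impurity orbitals [8]. Rigorous results include the existence of the thermodynamic limit of the energy for random nuclei [9] and localization in lattice Hartree-Fock theory [10]. To our knowledge, neither picture has been derived from the interacting continuum Hamiltonian.

In this Letter we derive the field distributions of both pictures for the exact many-hole ground state. At low density $f(T)$ has a plateau at $n_h/N_{Mn}$ over an exponentially wide range of temperatures. At high density it becomes a step at the hole-fluid field. We then show that rare depleted regions leave far more moments nearly free than either picture allows. The main tool is the energy cost of replacing one hole by a fixed test charge, which obeys a maximum principle and acts as a tunnelling barrier for the exact density.

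*Model Hamiltonian.*– We set $\hbar=m=e^2/\epsilon=1$. A periodic cube of side $L$ contains $M$ Mn acceptors at $R_I$ and $M_{as}$ antisites at $R_K$, placed independently and uniformly, and $N=M-2M_{as}$ holes. Their densities are $N_{Mn}=d^{-3}$, $N_{as}$ and $n_h=\nu N_{Mn}$, with $0<\nu<1$ fixed. As in Ref. [6], the band is parabolic and the Mn moments are aligned:

$$\mathcal H_N=\sum_{j}\Big[-\tfrac12\Delta_j+\sum_Iv_{I\sigma_j}(x_j)\Big]+\tfrac12\sum_{a\ne a'}q_aq_{a'}G(y_a-y_{a'}).\tag{1}$$

The last sum runs over holes ($q=1$), Mn ($q=-1$) and antisites ($q=2$). The Coulomb kernel satisfies $-\Delta G=4\pi(\delta-L^{-3})$ and $\int G=0$. The short-range terms are

$$v_{I\sigma}(x)=v_\sigma(x-R_I)-\lambda_IJ(x-R_I),\qquad v_{\uparrow,\downarrow}=-V_c\pm\tfrac12SJ.$$

We depart from Ref. [6] in two ways. First, the central-cell and exchange profiles $V_c,J\ge0$ are smooth radial functions that vanish beyond some radius $b$, with $J_{pd}=\int J>0$. Second, we allow independent level shifts $\lambda_I$, uniform on $[0,\Gamma]$ with $\Gamma\le1$. They serve only to lift accidental degeneracies in Result I, where $\Gamma=e^{-\sqrt d}$ suffices. Results II and III also hold for $\Gamma=0$.

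Let $\Psi$ be any ground state, with energy $E_N$, density $n=n_\uparrow+n_\downarrow$ and pair density $n_2$. The exchange field, and the largest value that the local density permits, are

$$H_I=\tfrac12\int J(x-R_I)(n_\downarrow-n_\uparrow),\qquad \bar H_I=\tfrac12\int J(x-R_I)\,n\ \ge|H_I|.\tag{2}$$

The isolated acceptor $h=-\frac12\Delta-1/r+v_\sigma$ has a spin-down ground state $\varphi>0$ with energy $-E_B$ and a gap $\gamma>0$ above it. We put $\kappa=\sqrt{2E_B}$, $H_{max}=\frac12\int J\varphi^2$ and $H_{fl}=\frac12n_hJ_{pd}$.

The symbols $\mathbb P$ and $\mathbb E$ refer to the disorder and to a randomly chosen site $I$, so $f(T)=\mathbb P(H_I>k_BT)$. The limit $L\to\infty$ is always taken first, as a lim sup in upper bounds and a lim inf in lower bounds.

**Result I.** *Let $d\to\infty$ with $0<\Gamma\to0$ and $\ln(1/\Gamma)=o(d)$. Call a site neutral if $\bar H_I>H_{max}/2$, and let $r_I$ be the distance from $R_I$ to the nearest neutral site. Then $\mathbb P(\text{neutral})\to\nu$, and $H_I\to H_{max}$ in probability on neutral sites. For any fixed $\kappa'<\kappa$ and $\Lambda>0$, all but a vanishing fraction of the other sites obey*

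$$\bar H_I\le\exp[-2\kappa'\min(r_I,\Lambda d)].\tag{3}$$

*In particular, $f(T)\to\nu$ whenever $k_BT\le(1-\varepsilon)H_{max}$ and $\ln(H_{max}/k_BT)=o(d)$.*

**Result II.** *For $N_{Mn}\ge1$, with $C$ independent of $N_{Mn}$,*

$$\mathbb E\,|H_I/H_{fl}-1|\le CN_{Mn}^{-1/6}.\tag{4}$$

**Result III.** *At any fixed densities, as $T\to0$,*

$$1-f(T)\ \ge\ \mathbb P(\bar H_I\le k_BT)\ \ge\ \exp\!\big[-(A+o(1))\ln^{3/2}(1/k_BT)\big],\tag{5}$$

*where*

$$A=\frac{4\pi}3\min_{\varrho>0}\Big(\frac3{\pi^3\varrho}\Big)^{3/4}\mathcal I(\varrho),\qquad \mathcal I(\varrho)=\sup_y\big[y\varrho-N_{as}(e^{2y}-1)-N_{Mn}(e^{-y}-1)\big].\tag{6}$$

We use three standard facts. The kinetic energy is at least $\frac12\sum_\sigma\int|\nabla\sqrt{n_\sigma}|^2$ [11]. The Lieb-Thirring inequality [12], transferred to a large torus by a partition of unity, reads

$$\sum_j\big[-\tfrac12\Delta_j+Y(x_j)\big]\ge-N-C\int|Y|^{5/2}.\tag{7}$$

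Finally, an eigenstate with energy $E$ and a real Lipschitz function $F$ of the positions satisfy

$$\langle F\Psi|\mathcal H-E|F\Psi\rangle=\tfrac12\langle\Psi|\,|\nabla F|^2|\Psi\rangle.\tag{8}$$

*Test-charge energy.*– For a smearing length $\ell$ define

$$\chi(x)=\frac{e^{-|x|/\ell}}{8\pi\ell^3},\qquad k(x)=\frac1{|x|}-\chi*\frac1{|x|}=e^{-|x|/\ell}\Big(\frac1{|x|}+\frac1{2\ell}\Big).$$

Note that $0\le1/|x|-k\le1/2\ell$. After periodizing both functions,

$$\chi(y)\le e^{|x-y|/\ell}\chi(x),\qquad \Delta\chi\le\chi/\ell^2,\qquad G=\chi*G+k-8\pi\ell^2/L^3.\tag{9}$$

We write

$$\mu=\sum_I\chi(\cdot-R_I),\qquad \alpha=\sum_K\chi(\cdot-R_K),\qquad U_\sigma=\sum_I\big[v_{I\sigma}-k(\cdot-R_I)\big].$$

Let $Q$ be the total charge density and $\mathcal D=\frac12\langle\iint Q(\chi*G)Q\rangle\ge0$. Following Onsager [13], we insert (9) in (1), subtract the smeared self-energies, and drop some positive terms. This gives

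$$E_N\ge\Big\langle\sum_j\big[-\tfrac12\Delta_j+U_{\sigma_j}(x_j)\big]\Big\rangle+\tfrac12\iint k\,n_2+\mathcal D-\frac{CM}\ell-2\sum_{I,K}k(R_I-R_K).\tag{10}$$

The mean of the last sum is $O(M\ell^2d^{-3})$.

Now remove one hole. Let $W(x)$ be the Coulomb potential of the defects and the remaining $N-1$ holes. By (9),

$$W(x)=\chi*W(x)+\sum_jk(x-x_j)-\sum_Ik(x-R_I)+2\sum_Kk(x-R_K)+8\pi\ell^2/L^3.\tag{11}$$

For a normalized $(N-1)$-hole state $\Phi$ define

$$u_\Phi(x)=\langle\Phi|\mathcal H_{N-1}+\chi*W(x)|\Phi\rangle-E_N,\qquad u(x)=\min_\Phi u_\Phi(x).$$

Let $\Phi_x$ be a minimizer, and let $z(x)=\chi*n_{\Phi_x}(x)$ be its smeared density at the test charge. Poisson's equation gives

$$-\Delta u_\Phi=4\pi(\chi*n_\Phi+2\alpha-\mu+L^{-3}).\tag{12}$$

In a given sample the $u_\Phi$ have uniformly bounded second derivatives. Their minimum is therefore semiconcave, and the singular part of $\Delta u$ is nonpositive. At almost every $x$ we have $\Delta u\le\Delta u_{\Phi_x}$, because $u_{\Phi_x}$ touches $u$ from above there. Hence, in the sense of distributions [14],

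$$-\Delta u\ge4\pi(z+2\alpha-\mu).\tag{13}$$

We first show that, for $\ell$ above a universal constant and any defect positions,

$$u\ge-C(\ell^{-2}+\ell^2\mu).\tag{14}$$

Fix a point $y$ and put $s=\min(\ell,\min_j|x_j-y|)$. Let $\zeta$ be smooth, radial, normalized and supported in the unit ball. Add to $\Phi_x$ a spin-down hole in the orbital $s^{-3/2}\zeta((\cdot-y)/s)$. The new hole is always the one nearest to $y$, so the $N$ terms produced by antisymmetrization have disjoint supports and there is no exchange energy.

The distribution of the old holes is unchanged. The kinetic energy rises by at most $C\langle s^{-2}\rangle$, since $\sum_j|\nabla_js|^2\le1$ and the cross term vanishes by normalization. By Newton's theorem and $v_{I\downarrow}\le0$, the potential energy of the new hole is at most $W(y)+\sum_{|R_I-y|<\ell}|R_I-y|^{-1}$. Also,

$$s^{-2}\le\ell^{-2}+\sum_{|x_j-y|<\ell}|x_j-y|^{-2}.$$

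The trial energy is at least $E_N$. Averaging over $y$ with weight $\chi(y-x)$ and using (9), we obtain

$$0\le u+C_0(\ell^{-2}+\ell z+\ell^2\mu).$$

Eliminating $z$ from (13) gives

$$\Big(-\Delta+\frac{4\pi}{C_0\ell}\Big)(-u-C_0\ell^{-2})\le4\pi(\ell+1)\mu.$$

For $\ell\ge\max(1,C_0)$, the function $4C_0\ell^2\mu$ satisfies the reverse inequality because $\Delta\mu\le\mu/\ell^2$. The maximum principle proves (14).

Next apply (8) with $F=\theta(x_1)$. The state $F\Psi$ is antisymmetric in the other holes, on which $\mathcal H_{N-1}+\chi*W(x_1)-E_N\ge u(x_1)$. With (11) we obtain, for every real Lipschitz $\theta$,

$$\sum_\sigma\int\Big[\tfrac12|\nabla(\theta\sqrt{n_\sigma})|^2+(u+U_\sigma)\theta^2n_\sigma\Big]+\iint\theta(x)^2k(x-y)\,n_2(x,y)\le\tfrac12\int|\nabla\theta|^2n.\tag{15}$$

This refines the Schrödinger inequality of Ref. [11] by keeping the screening due to the other holes. No constant in (14) or (15) depends on $N$.

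*Hole-fluid limit.*– To prove Result II take $\ell=d\le1$, and let $\bar v=\mathbb E\sum_Iv_{I\downarrow}(x)$. A spin-down Fermi sea has uniform density and negative exchange energy, and the defect-defect energy has zero mean. Thus

$$\mathbb EE_N\le N\bar v+CN_{Mn}^{5/3}L^3.$$

In (10) write $U_\downarrow=\bar v+Y$ and $U_\uparrow=U_\downarrow+S\sum_IJ(\cdot-R_I)$. Moment bounds for sums of independent variables give $\mathbb E|Y(x)|^{5/2}\le CN_{Mn}^{5/4}$. Using (7) and comparing the two energy bounds,

$$\mathbb E\Big[S\sum_IJ*n_\uparrow(R_I)+\mathcal D\Big]\le CN_{Mn}^{5/3}L^3.\tag{16}$$

Let $Q_0$ be the defect charge density plus $n_h$, so that $n-n_h=\langle Q\rangle-Q_0$. Then

$$H_I-H_{fl}=\tfrac12J*\langle Q\rangle(R_I)-\tfrac12J*Q_0(R_I)-J*n_\uparrow(R_I).$$

The mean modulus of the second term is $O(N_{Mn}^{1/2})$. That of the third is $O(N_{Mn}^{2/3})$ by (16).

For the first term, write $\sum_I|J*\langle Q\rangle(R_I)|=\int\langle Q\rangle g$, where $g=\sum_I\pm J(\cdot-R_I)$ with suitable signs. The Fourier transform of $\chi$ is $(1+\ell^2p^2)^{-2}$, so the Cauchy-Schwarz inequality gives

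$$\Big|\int\langle Q\rangle g\Big|^2\le\frac{\mathcal D}{2\pi}\int|\nabla(1-\ell^2\Delta)g|^2 .$$

The last integral has mean at most $CN_{Mn}^2L^3$, whatever the signs. By (16) the first term is $O(N_{Mn}^{5/6})$ per site. Dividing by $H_{fl}$ proves (4).

*Impurity-band limit.*– We prove Result I in three steps. The limits are taken in the order $L\to\infty$, $d\to\infty$, $\ell\to\infty$, and $o(1)$ refers to $d\to\infty$ at fixed $\ell$. Put $t=\sqrt\ell$, and let $\varphi_t$ be $\varphi$ smoothly cut off at radius $t/2$ and normalized.

Call a Mn site *crowded* if the sum of $\chi(R_a-R_I)$ over all other defects exceeds $1/d$. By Markov's inequality this has probability $O(d^{-2})$. The distance from an uncrowded site to any other defect diverges with $d$.

**Step 1: the holes are bound, at most one per site.** Among the sites $I=1,\dots,N$, put a hole in $\varphi_t$ on each one that has no other defect within $2t$. Put the remaining holes, $o(M)$ on average, in the lowest spin-up plane waves. By Newton's theorem the neutralized sites decouple from the other charges.

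For any two defects, the mean product of their residual charges is independent of their separation once it exceeds $4t$. Since $\int G=0$, the mean Coulomb energy of the residual charges is $O(Mt^2d^{-3})$. Therefore

$$\mathbb EE_N\le-NE_B+CM/\ell+o(M).$$

For a lower bound we use (10). The part $U^{cr}$ of $U_\sigma$ due to crowded sites has $\mathbb E\int|U^{cr}|^{5/2}=o(M)$. By (7), a fraction $1/\ell$ of the kinetic energy absorbs it at a cost $N/\ell+o(M)$.

For the uncrowded sites choose a partition $\theta_0^2+\sum_I\theta_I^2=1$, with $\theta_I=1$ on $B(R_I,t/2)$ and $\theta_I=0$ outside $B(R_I,t)$. The localization error is $O(N/\ell)$. On the support of $\theta_0$ the remaining potential exceeds $-E_B/2$. On the support of $\theta_I$, since $-\frac12\Delta\le2h+C$, the remaining one-particle operator is at least

$$-E_B+\tfrac12(h+E_B)-C/\ell-o(1).$$

Let $m_I$ be the mean number of holes in $B(R_I,t)$, and let $\psi_I^\perp$ be the part of the spinor $\theta_I\sqrt{n_\sigma}$ orthogonal to the acceptor ground state. Two holes in this ball repel through $k\ge c/t$. Comparing the bounds gives

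$$\mathbb E\Big[\frac{E_B}2\int\theta_0^2n+\frac\gamma2\sum_I\|\psi_I^\perp\|^2+\frac ct\sum_Im_I(m_I-1)_+\Big]\le\frac{CM}\ell+o(M),\tag{17}$$

where the sums run over uncrowded sites. With averages restricted to those sites, it follows that

$$\mathbb E\,m_I-\nu,\quad\mathbb E(m_I-1)_+,\quad\mathbb E|H_I-H_{max}m_I|,\quad\mathbb E|\bar H_I-H_{max}m_I|\tag{18}$$

are all $O(\ell^{-1/2})+o(1)$. This does not yet exclude fractional occupation, and it gives no exponential accuracy.

**Step 2: the barrier $u$ reaches the binding energy.** Fix $\varepsilon,\eta>0$ and $\Lambda_0$. We claim that, for $\ell$ and then $d$ large, any $x$ within $\Lambda_0\ell$ of an uncrowded site $R$ satisfies

$$u(x)<E_B-\eta\quad\Longrightarrow\quad z(x)\ge(1-\varepsilon)\chi(x-R).\tag{19}$$

Suppose this fails. By (9), the mean number of holes of $\Phi_x$ within $2t$ of $R$ is at most $e^{2t/\ell}(1-\varepsilon)\le1-\varepsilon/2$. Multiply $\Phi_x$ by

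$$F=\min\{1,(\min_j|x_j-R|/t-1)_+\},$$

and normalize to get $\Phi'$. Since $\|F\Phi_x\|^2\ge\varepsilon/2$, we have $n_{\Phi'}\le(2/\varepsilon)n_{\Phi_x}$. By (8), $u_{\Phi'}(x)\le E_B-\eta+1/(\varepsilon\ell)$.

Consider $u_{\Phi'}(y)$ on any fixed ball in the variable $(y-x)/\ell$. By (9) and (12) its Laplacian is $O(1/\ell)$, and by (14) it exceeds $-O(1/\ell)$. Up to $O(1/\ell)$ it is thus a nonnegative harmonic function that is bounded at the center. Harnack's inequality on arbitrarily large balls shows that $u_{\Phi'}(y)-u_{\Phi'}(x)\to0$ as $\ell\to\infty$, uniformly for $|y-x|\le(\Lambda_0+1)\ell$.

The state $\Phi'$ has no hole within $t$ of $R$, so we can add one in $\varphi_t$ without exchange. The variational principle and (11) give

$$0\le\int\varphi_t^2u_{\Phi'}+\langle\varphi_t|-\tfrac12\Delta+v_\downarrow-k|\varphi_t\rangle+\int\varphi_t^2\,(k*n_{\Phi'})+o(1).$$

As $\ell\to\infty$, the first term is at most $E_B-\eta$ and the second tends to $-E_B$. The third is $O(1/t)$, because $k\le C\ell^3\chi/t$ beyond distance $t/2$. This contradiction proves (19).

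Put $p=\chi\,[1-(1-\varepsilon)1_{|x|\le\Lambda_0\ell}]$, and choose $\varepsilon$ and $\Lambda_0$ so that $\int p\le(1-\nu)/2$. Then

$$\rho=2\alpha-\sum_Ip(\cdot-R_I)$$

has spatial average $\bar\rho\ge(1-\nu)N_{Mn}/2$. This is where compensation enters: a region with too low a barrier has nearly all its acceptors filled, so the antisites make it positively charged.

Let $w=(E_B-\eta-u)_+$, and let $\mu^{cr}$ be the crowded part of $\mu$. By (13) and (19), $-\Delta u\ge4\pi(\rho-\mu^{cr})$ where $w>0$. Multiplying by $w$ and integrating,

$$\int|\nabla w|^2+4\pi\bar\rho\int w\le4\pi\int(\bar\rho-\rho)w+4\pi\int\mu^{cr}w.$$

The first term on the right is at most $\int|\nabla w|^2+4\pi^2\|(-\Delta)^{-1/2}(\rho-\bar\rho)\|^2$. The defects are independent, so only their self-energies contribute to the mean of this squared norm, which is $O(M/\ell)$ because $0\le p\le\chi$. The second term has mean $o(M)$ by (14). Hence

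$$L^{-3}\,\mathbb E\int w\le C/\ell+o(1).\tag{20}$$

To make this pointwise, fix $\Lambda\ge3$. Call a site *regular* if:

- $B(R_I,4\Lambda d)$ contains at most $\Lambda'$ Mn, mutually at least $d/\Lambda'$ apart;
- all other Mn contribute less than $e^{-\sqrt d}$ to $\mu$ and $|U_\sigma|$ on $B(R_I,3\Lambda d)$.

A large fixed $\Lambda'$ makes the irregular fraction as small as we wish, so it suffices to treat regular sites. No point lies within $2\Lambda d$ of more than $\Lambda'$ regular sites. We use two consequences. For $g\ge0$, the integrals of $g$ over these balls sum to at most $\Lambda'\int g$. Also, a property that fails on a vanishing fraction of sites holds throughout almost all of these balls.

By (13), $\Delta w\ge-4\pi\mu$. For $x\in B(R_I,\Lambda d)$ it follows that $w(x)$ is at most its average over $B(x,d)$ plus

$$\int_{B(x,d)}\frac{\mu(y)\,dy}{|x-y|}\le\frac1{2\ell}+o(1).$$

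Apply the first consequence to $g=w$, using (20), and to $g=n$, and rename $\eta$. With probability tending to one,

$$u\ge E_B-\eta\ \text{ on }B=B(R_I,\Lambda d),\qquad\int_Bn\le d.\tag{21}$$

**Step 3: tunnelling.** Put the chosen site at the origin and assume (21). Call the sites with $|R_I|\le(\Lambda-1)d$ *interior*. Fix $r_0=\max(b,2/\eta)$, and let $a_I$ be the mean number of holes in $B(R_I,r_0+1)$. Within $B$, and outside the cores $B(R_I,r_0)$, we have $u+U_\sigma\ge E_B-2\eta$.

Put $\kappa_1=\sqrt{2(E_B-3\eta)}$, and insert the Agmon weight [15] $\theta(y)=e^{-\kappa_1|y-x|}\xi(y)$ in (15). The cutoff $\xi$ vanishes on the cores and for $|y|\ge(\Lambda-1)d-r_0$, and equals one at unit distance from these sets. Where $\xi=1$ the barrier exceeds the gradient term by $\eta\theta^2$. Therefore

$$\int_Be^{-2\kappa_1|y-x|}n(y)\,dy\le C\Big[\sum_Ia_Ie^{-2\kappa_1|x-R_I|}+d\,e^{-2\kappa_1((\Lambda-1)d-|x|)}\Big],$$

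with the sum over interior sites.

Choose $\tau$ with $\ln(d/\Gamma)\ll\tau\ll d$, and let $s_I$ be the mean number of holes in the shell $\tau\le|y-R_I|\le\tau+1$. Covering the shell by unit balls gives

$$s_I\le C\tau^2\big(a_Ie^{-2\kappa_1\tau}+b_Ie^{2\kappa_1\tau}\big),\tag{22}$$

where

$$b_I=\sum_{I'\ne I}a_{I'}e^{-2\kappa_1|R_I-R_{I'}|}+d\,e^{-2\kappa_1((\Lambda-1)d-|R_I|)}.$$

It remains to exclude resonances, which we do in the spirit of Wegner [16]. The operator $h+E_B$ is nonnegative with a gap, and $\int J\varphi^2>0$. Hence $h+E_B+J\ge c_0$ for some $c_0>0$, and we take $\eta\le c_0/8$.

Let $e(\lambda)$ be $E_N$ as a function of $\lambda_I$ alone, and put $\delta=\Gamma^2$. Since $e$ is concave, $\omega(\lambda)=[e(\lambda)-e(\lambda+\delta)]/\delta$ is nondecreasing. Call the site *empty* if $\omega(\lambda_I)\le c_0/2$, and *full* if $\omega(\lambda_I-\delta)>c_0/2$. It is neither only when $\lambda_I$ lies in an interval of length $\delta$, which has probability at most $\Gamma$. We may therefore assume that every interior site is empty or full.

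For an empty site, the inequality $\mathcal H_N-\delta\sum_jJ(x_j-R_I)\ge e(\lambda_I+\delta)$ gives

$$\mathcal H_N-E_N\ge\delta\Big[\sum_jJ(x_j-R_I)-c_0/2\Big].$$

Let $\theta$ fall linearly from one to zero across the shell. Using (8) with the symmetric function $F=[\sum_j\theta(x_j)^2]^{1/2}$, we get

$$\int(J-c_0/2)\,\theta^2n\le s_I/2\delta.$$

On the other hand, (15) and (21) give $\int(c_0-2\eta-J)\theta^2n\le s_I/2$. Adding the two yields $a_I\le Cs_I/\delta$. Since $\tau^2e^{-2\kappa_1\tau}/\delta\to0$, (22) implies

$$a_I\le e^{o(d)}\,b_I\qquad\text{for empty sites.}\tag{23}$$

Take $\kappa_2<\kappa_1$, and let $X$ be the maximum of $a_Ie^{-2\kappa_2|R_I|}$ over interior sites. Suppose that $X>e^{-2\kappa_2(\Lambda-2)d}$. At the maximizing site, $a_{I'}\le a_Ie^{2\kappa_2|R_I-R_{I'}|}$ for all $I'$, so

$$b_I\le a_I\big[\Lambda'e^{-2(\kappa_1-\kappa_2)d/\Lambda'}+d\,e^{-2\kappa_2d}\big].$$

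By (23) that site cannot be empty. Let $r$ be the distance from the origin to the nearest full site. We conclude that the field at the origin obeys

$$\bar H\le CX\le Cd\,\exp[-2\kappa_2\min(r,(\Lambda-2)d)].\tag{24}$$

If the site at the origin is empty, then $r\ge d/\Lambda'$ and this bound is exponentially small.

Suppose instead that it is full. Then (22) and $a_{I'}\le d$ give $s_I=o(\delta)$. Let $P_0$ be the quantum probability of finding no hole within $\tau+1$ of it. Take

$$F=\min\{1,(\min_j|x_j|-\tau)_+\}.$$

The state $F\Psi$ does not feel $\lambda_I$, so (8) gives $e(\lambda_I-\delta)-e(\lambda_I)\le s_I/2P_0$. Fullness then forces $P_0\le s_I/(c_0\delta)\to0$.

The holes between radii $t$ and $\tau+1$ are counted in $\int\theta_0^2n$, and are negligible on average by (17). With (18), it follows that $m_I\to1$ and $H_I,\bar H_I\to H_{max}$ in probability on full sites. On empty sites $m_I\to0$, by (24) and (18).

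The first two estimates in (18) now show that the full fraction tends to $\nu$. Full and neutral sites coincide up to a vanishing fraction, and hence throughout almost all regular balls. Since $\eta$ and $\Lambda$ are arbitrary and $\kappa_2$ can approach $\kappa_1$, (24) gives (3). The plateau follows because nearest-neighbor distances are of order $d$. This proves Result I.

*Nearly free moments.*– To prove Result III, fix the densities and an $\ell$ for which (14) holds. Place the chosen site at the origin. For $\varrho>0$ and a large radius $R$, put

$$\mathcal V(x)=\tfrac{2\pi}3\varrho\,(R^2-|x|^2),\qquad \beta(x)=(R+|x|)^{1/4}.$$

Consider the event that both of the following hold:

(a) Every unit ball $B(x,1)$ contains at most $\beta(x)$ Mn.

(b) The solution of $-\Delta\mathcal V_R=4\pi(2\alpha-\mu)$ in $B(0,R)$ that vanishes on the boundary satisfies $|\mathcal V_R-\mathcal V|\le\varepsilon R^2$.

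As $L\to\infty$ the defects in any bounded region become Poisson distributed. The probability that defects beyond a distance $R'$ spoil (a) or (b) vanishes as $R'\to\infty$, uniformly in $L$.

Change the Poisson densities inside the ball to $N_{as}e^{2y}$ and $N_{Mn}e^{-y}$, where $y$ is the maximizer in (6). The net defect charge density is then $\varrho$. Under this law (a) has probability tending to one, by Poisson tail bounds.

The same is true of (b). The function $(2\alpha-\mu)(R\,\cdot)$ has bounded second moment and converges weakly to $\varrho$ in probability. The Dirichlet Green operator of the unit ball is compact from $L^2$ to the continuous functions, so the rescaled potential converges uniformly.

By the law of large numbers, the logarithm of the likelihood ratio is $\frac{4\pi}3\mathcal I(\varrho)R^3+o(R^3)$. The true probability of the event is therefore at least

$$\exp\big[-\tfrac{4\pi}3\mathcal I(\varrho)R^3-o(R^3)\big].\tag{25}$$

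On this event, (14) gives $u\ge-C\beta$ everywhere. By (13), $u-\mathcal V_R$ is superharmonic in the ball. The minimum principle then gives

$$u\ge\mathcal V_\varepsilon-C\beta,\qquad\mathcal V_\varepsilon=(\mathcal V-\varepsilon R^2)_+ .$$

By (a) and Hardy's inequality, $-\frac12\Delta+U_\sigma\ge-C\beta^2$. Thus (15) becomes

$$\int\theta^2(\mathcal V_\varepsilon-C\beta^2)\,n+\iint\theta^2k\,n_2\le\tfrac12\int|\nabla\theta|^2n.\tag{26}$$

First take $\theta=\theta_*=e^{-(|x|-R)_+}$. Divide space into cubes of side about one, with mean occupations $N_c$. The pair term in (26) gives

$$\sum_c\theta_{*c}^2N_c(N_c-1)\le C\sum_c\theta_{*c}^2\beta_c^2N_c.$$

By the Cauchy-Schwarz inequality, $\int\theta_*^2\beta^2n\le CR^4$. The supply of holes near the ball is thus only polynomial in $R$, however rare the event.

Next take $\theta=\theta_*e^\phi$, with

$$\phi(x)=(1-\varepsilon)\int_{|x|}^\infty\sqrt{2\mathcal V_\varepsilon}\,dr.$$

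Then (26) gives $\int\theta^2(\varepsilon\mathcal V_\varepsilon-C\beta^2)n\le0$. Wherever the bracket is negative, $\phi\le C_\varepsilon R^{5/4}$. Hence

$$\bar H_I\le\exp\big[-2\phi(b)+C_\varepsilon R^{5/4}\big].$$

As $R\to\infty$ and then $\varepsilon\to0$,

$$\frac{2\phi(b)}{R^2}\to2\int_0^1\sqrt{\tfrac{4\pi}3\varrho(1-r^2)}\,dr=\Big(\frac{\pi^3\varrho}3\Big)^{1/2}.$$

Choose $R$ so that the bound on $\bar H_I$ equals $k_BT$, insert it in (25), and optimize over $\varrho$. This proves (5).

*Impurity-Band and Hole-Fluid Pictures Compared.*– Results I and II show that the two limiting distributions discussed in Ref. [6] belong to the exact ground state of the infinite system. The sharp peak at $H_{max}$, which was not resolved in those simulations, does emerge at low density. Equation (3) also establishes a premise of polaron theory [4]. While the polaron radius

$$R_p=(2\kappa)^{-1}\ln(H_{max}/k_BT)$$

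is of order $d$, almost every moment with a field above $k_BT$ lies within $(1+o(1))R_p$ of a neutral acceptor. At leading order, the long-range Coulomb disorder does not lengthen the decay beyond that of an isolated acceptor.

Result III shows where both pictures end. A uniform fluid has no weakly coupled moments. Independently placed polarons leave free a fraction $\exp(-4\pi n_hR_p^3/3)$, which falls as $\exp[-c\ln^3(1/k_BT)]$. This is incompatible with (5) as $T\to0$, at any density.

The reason is electrostatic. A region of size $R$ with excess antisites occurs with probability $e^{-O(R^3)}$. It raises a barrier of height $\sim R^2$, so the tunnelling exponent grows as $R^2$ rather than $R$. Such regions are also more common in strongly compensated material: expanding (6) for $\nu\ll1$ gives $\varrho\simeq3n_h/5$ and $A\simeq0.45\,n_h^{5/4}/N_{Mn}$. The construction adapts the optimal-fluctuation method for band tails [17], with the many-hole response controlled by (13)–(15).

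These results have definite limits. They are asymptotic, and Result II concerns the continuum model at densities that place many Mn within the range of $J$. The bounds (3) and (5) are one-sided, and we do not claim that $A$ is optimal. We have assumed aligned moments, as in Ref. [6]. We have not established the stability of that alignment or located the metal-insulator transition.

**References**

[1] H. Ohno, Science **281**, 951 (1998); T. Dietl and H. Ohno, Rev. Mod. Phys. **86**, 187 (2014).

[2] T. Dietl *et al.*, Science **287**, 1019 (2000); T. Jungwirth *et al.*, Rev. Mod. Phys. **78**, 809 (2006).

[3] M. Berciu and R. N. Bhatt, Phys. Rev. Lett. **87**, 107203 (2001).

[4] A. Kaminski and S. Das Sarma, arXiv:cond-mat/0201229.

[5] I. A. Kokurin and N. S. Averkiev, arXiv:2611.04729, give a recent theory that starts from neutral and ionized acceptors.

[6] S.-R. E. Yang and A. H. MacDonald, arXiv:cond-mat/0202021.

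[7] C. Timm, F. Schäfer and F. von Oppen, arXiv:cond-mat/0201411.

[8] M. P. Kennett, M. Berciu and R. N. Bhatt, arXiv:cond-mat/0203173.

[9] X. Blanc and M. Lewin, arXiv:1201.4670.

[10] R. Ducatez, arXiv:1602.02896.

[11] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[12] E. H. Lieb and W. Thirring, Phys. Rev. Lett. **35**, 687 (1975).

[13] L. Onsager, J. Phys. Chem. **43**, 189 (1939). Energy comparisons like Step 1 underlie the atomic limit of Coulomb gases; see J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **125**, 153 (1989).

[14] The dependence of ground-state energies on the position of a fixed charge was treated by related variational arguments in E. H. Lieb and B. Simon, J. Phys. B **11**, L537 (1978). Particle insertion and comparison principles for screened fields are also used in OpenAI, *Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms*, preprint (2026), github.com/openai/math. We use no result from either work.

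[15] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[16] F. Wegner, Z. Phys. B **44**, 9 (1981).

[17] A. L. Efros, Usp. Fiz. Nauk **111**, 451 (1973); B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984). The latter also develops the classical picture of impurity-band screening that motivates Step 2.
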